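\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\Fl}{\mathsf{Fl}}
\newcommand{\Ort}{\mathsf{O}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\Mat}{\mathsf{Mat}}
\newcommand{\MX}{M\hspace{-0.2mm}X}
\newcommand{\CK}{C\hspace{-0.2mm}K}
\newcommand{\GQ}{G\hspace{-0.2mm}Q}
\newcommand{\IL}{I\hspace{-0.2mm}\Lambda}
\newcommand{\fkG}{\mathfrak{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\rank}{rank}
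\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title{A fixed point formula for vexillary orthogonal Grothendieck polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Orthogonal Grothendieck polynomials represent the $K$-theory classes of orthogonal orbit closures in the flag variety. Marberg and Pawlowski showed, by comparing two Pfaffian formulas, that the stable limit of such a polynomial is a $K$-theoretic Schur $Q$-function when its index is vexillary. We give a short direct proof. A Koszul complex and the Atiyah--Bott formula express the polynomial as a finite sum, and setting variables to zero turns this sum, term by term, into Ikeda and Naruse's definition of the $Q$-function. We also observe that the stable limit exists for every involution.
\end{abstract}

\section{Introduction}

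This note is about the \emph{orthogonal Grothendieck polynomials} of Marberg and Pawlowski \cite{MP}, and its aim is a simple proof of their theorem on the stable limits of these polynomials. The statement is modeled on the case of Schubert varieties, which we recall first.

Let $B$ be the lower triangular subgroup of $\GL_n=\GL_n(\CC)$. The flag variety $\Fl_n=B\backslash \GL_n$ has connective $K$-theory ring
\begin{equation}\label{ck-eq}
\CK(\Fl_n)=\ZZ[\beta][x_1,\dots,x_n]/\IL_n[\beta],
\end{equation}
where the ideal $\IL_n$ is generated by the elementary symmetric polynomials of positive degree. Identify permutations with their matrices, write $v\times w$ for a block diagonal sum, and write $w^N$ for $w\times\dots\times w$. The \emph{Grothendieck polynomials} $\fkG_w$ are the only representatives of the Schubert classes with $\fkG_{w\times 1}=\fkG_w$. They compute the equivariant classes of matrix Schubert varieties \cite{KM}, and $\fkG_{1^N\times w}$ tends to a symmetric function as $N\to\infty$ \cite{FK}.

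Now let $\K$ be one of the symbols $\Ort$ or $\Sp$. The closures $X^\K_z$ of the $\K_n$-orbits in $\Fl_n$ are indexed by a set $I^\K_n\subseteq S_n$, consisting of all involutions if $\K=\Ort$ and of the fixed-point-free involutions if $\K=\Sp$. Put $\epsilon=1\in S_1$ in the first case and $\epsilon=21\in S_2$ in the second. Each $z\in I_n^\K$ also indexes a variety $\MX^\K_z$ of symmetric or skew-symmetric matrices; see \S\ref{matrix-sect}.

\begin{theorem}[{\cite[Theorems 1.3--1.5]{MP}; see \cite{WY} for $\K=\Sp$}]\label{exist-thm}
Exactly one family of polynomials $\fkG^\K_z\in\ZZ[\beta][x_1,x_2,\dots]$ satisfies
\[
\fkG^\K_z+\IL_n[\beta]=[X^\K_z]\in \CK(\Fl_n)\qquad\text{and}\qquad \fkG^\K_{z\times\epsilon}=\fkG^\K_z
\]
for all $n$ and all $z\in I^\K_n$. At $\beta=-1$, the polynomial $\fkG^\K_z$ is the torus-equivariant $K$-class of $\MX^\K_z$.
\end{theorem}

We include a proof in \S\ref{stab-sect}. It is a shortened form of the argument in \cite{MP}, which adapts \cite{KM}.

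Our main concern is the next theorem. A permutation is \emph{vexillary} if it has no $2143$ pattern. The shape $\lambda^\Ort(z)$ is defined in \S\ref{vex-sect}, and Ikeda and Naruse's \emph{$K$-theoretic Schur $Q$-function} $\GQ_\lambda$ in \S\ref{gq-sect}. We write $f(x_1,\dots,x_m)$ for the result of setting $x_j=0$ in $f$ for all $j>m$.

\begin{theorem}[{\cite[Theorems 1.7 and 4.11]{MP}}]\label{main-thm}
If $z$ is a vexillary involution, then
\[
\fkG^\Ort_{1^N\times z}(x_1,\dots,x_m)=\GQ_{\lambda^\Ort(z)}(x_1,\dots,x_m)\qquad\text{whenever }N\geq m.
\]
In particular, $\lim_{N\to\infty}\fkG^\Ort_{1^N\times z}$ exists and equals $\GQ_{\lambda^\Ort(z)}$.
\end{theorem}

The proof in \cite{MP} realizes $X^\Ort_z$ as a Lagrangian degeneracy locus using \cite{Pawlowski}. It then applies Anderson's formula \cite{Anderson} to write $\fkG^\Ort_z$ as a Pfaffian of infinite series in raising operators, and matches this with a Pfaffian formula of Nakagawa and Naruse for $\GQ_\lambda$. Marberg and Wen \cite{MW} later reproved the existence of the limit by way of a new expansion of $\fkG^\Ort_z$, starting from a divided difference recurrence that depends on rational singularities. Marberg, Morales, and Yu \cite{MMY} recently found a bumpless pipe dream formula for the same polynomials, computing a Gr\"obner basis along the way. See \cite[\S3.6]{MS} for related results in the I-Grassmannian case.

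The proof below uses none of these results, nor any theorem about the classes or singularities of Schubert varieties. Its geometric inputs are the Koszul complex and the two textbook formulas in \S\ref{tools-sect}. We describe $\MX^\Ort_z$ by lower bounds on the dimensions of some nested kernels, and show that choosing a flag inside these kernels does not affect the Hilbert series. Summing over the torus-fixed flags gives a formula for $\fkG^\Ort_z$ (Theorem~\ref{sum-thm}) that specializes directly to the definition of $\GQ_\lambda$. The Pfaffian formula of \cite{MP} is bypassed and is not reproved here.

The ingredients have precedents. Flags in kernels go back to Kempf and Laksov \cite{KL} and also underlie \cite{Anderson,HIMN}. Pushing forward a Koszul complex is the method of Kempf, Lascoux, and Weyman \cite{Weyman}. Sums of Hall--Littlewood type are interpreted as pushforwards from flag bundles by Pragacz \cite{Pragacz} and by Nakagawa and Naruse \cite{NN}.

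Finally, a separate argument in \S\ref{all-sect} gives convergence for all $z$.

\begin{theorem}\label{limit-thm}
For any $z\in I^\K_n$, the polynomial $\fkG^\K_{\epsilon^N\times z}(x_1,\dots,x_m)$ is symmetric and independent of $N\geq m$. Hence $\fkG^\K_{\epsilon^N\times z}$ converges to a symmetric function.
\end{theorem}

For $\K=\Sp$ this is \cite[Theorem 1.6]{MP}. For $\K=\Ort$ it solves \cite[Problem 5.3]{MP}, which was reduced in \cite[\S7]{MP2} to a conjecture about the ideal of $\MX^\Ort_z$.

\section{Preliminaries}

All varieties are complex and reduced. Let $[n]=\{1,\dots,n\}$, and set
\[
x\oplus y=x+y+\beta xy\qquad\text{and}\qquad x\ominus y=\tfrac{x-y}{1+\beta y}.
\]
Let $T\subseteq B$ be the diagonal torus and let $a_i$ be its character $t\mapsto t_i^{-1}$. We write $\ch M$ for the character of a $T$-module $M$ with finite-dimensional weight spaces.

\subsection{Two standard formulas}\label{tools-sect}

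Let $W$ be a vector bundle of rank $h\geq1$ on a variety $S$. Let $P\to S$ be the bundle of lines in $W$, and let $L\subseteq W$ be the tautological line bundle on $P$. We omit pullbacks from the notation. For any vector bundle $M$ on $S$, one has \cite[Exercise III.8.4]{Hartshorne}
\begin{equation}\label{proj-eq}
H^j(P,L^{d}\otimes M)=
\begin{cases}
H^j(S,M)&\text{if }d=0,\\
0&\text{if }0<d<h,\\
H^{j-h+1}(S,\Sym^{d-h}W\otimes\Lambda^hW\otimes M)&\text{if }d\geq h.
\end{cases}
\end{equation}

Next, let $T$ act on a smooth projective variety $\cF$ with finitely many fixed points, and let $E$ be an equivariant vector bundle. The Atiyah--Bott formula \cite{AB} states that
\begin{equation}\label{ab-eq}
\sum_j(-1)^j\ch H^j(\cF,E)=\sum_{w\in \cF^T}\frac{\ch E_w}{\prod_\chi(1-\chi)},
\end{equation}
where $\chi$ runs over the weights of the cotangent space at $w$.

\subsection{Matrix Schubert varieties and their polynomials}\label{matrix-sect}

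Write $\Mat^\Ort_n$ and $\Mat^\Sp_n$ for the spaces of symmetric and skew-symmetric $n\times n$ matrices. The group $B$ acts on these by $A\mapsto bAb^{\top}$, so the coordinate function $A_{ij}$ has weight $a_ia_j$. Let $A_{[p][q]}$ be the submatrix in the first $p$ rows and first $q$ columns. Fix an invertible $\Omega\in\Mat^\K_n$, and for $z\in I^\K_n$ define
\begin{align*}
\MX^\K_z&=\{A\in\Mat^\K_n:\rank A_{[p][q]}\leq\rank z_{[p][q]}\text{ for all }p,q\in[n]\},\\
X^\K_z&=\{Bg\in\Fl_n: g\Omega g^{\top}\in\MX^\K_z\}.
\end{align*}
The first set is the closure of a $B$-orbit \cite{BC,Cherniavsky}, and so is irreducible. The second is the orbit closure in the introduction \cite{Wyser}.

\begin{definition}[\cite{MP}]\label{main-def}
For $z\in I^\K_n$, let $c=\codim\MX^\K_z$ and set
\[
\cK_z(a_1,\dots,a_n)=\frac{\ch\CC[\MX^\K_z]}{\ch\CC[\Mat^\K_n]}
\quad\text{and}\quad
\fkG^\K_z=\frac{\cK_z(1+\beta x_1,\dots,1+\beta x_n)}{(-\beta)^{c}}.
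\]
\end{definition}

A finite graded free resolution shows that $\cK_z$ is a polynomial, and that it is the class of the structure sheaf of $\MX^\K_z$ in $K_T(\Mat^\K_n)=\ZZ[a_1^{\pm1},\dots,a_n^{\pm1}]$.

Moreover, $\fkG^\K_z$ lies in $\ZZ[\beta][x_1,\dots,x_n]$. Indeed, the Hilbert series of a positively graded affine algebra has a pole at $t=1$ of order equal to its dimension. Thus $\cK_z(t^{m_1},\dots,t^{m_n})$ vanishes to order $c$ at $t=1$ for all positive integers $m_i$. A generic choice of the $m_i$ shows that the lowest homogeneous part of $\cK_z(1+y_1,\dots,1+y_n)$ has degree $c$.

\section{Formulas for Grothendieck polynomials}

\subsection{Stability}\label{stab-sect}

We first check that Definition~\ref{main-def} gives the polynomials of Theorem~\ref{exist-thm}. Let $L_i$ be the line bundle on $\Fl_n$ whose fiber at $Bg$ is the span of the first $i$ rows of $g$ modulo the first $i-1$ rows. In \eqref{ck-eq} one has $x_i=c_1(L_i^\vee)$ \cite[Theorem 2.6]{HK}. The degree zero part of $\CK(\Fl_n)$ is $K(\Fl_n)$, and there $[L_i]=1+\beta x_i$ and $[\cO_X]=(-\beta)^{\codim X}[X]$ for each subvariety $X$; see \cite[Appendix A]{Anderson} for these conventions.

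\begin{proof}[Proof of Theorem~\ref{exist-thm}]
The map $\GL_n\to\Mat^\K_n$ given by $g\mapsto g\Omega g^{\top}$ is $B$-equivariant. It is smooth, being an orbit map with open image. Therefore $\codim X^\K_z=c$, and the pullback
\[
K_T(\Mat^\K_n)=K_B(\Mat^\K_n)\to K_B(\GL_n)=K(\Fl_n)
\]
sends $\cK_z$ to $[\cO_{X^\K_z}]$ (see \cite[\S5.2]{CG} for the two identifications). It also sends $a_i$ to $[L_i]$, so $(-\beta)^c\fkG^\K_z$ represents $(-\beta)^c[X^\K_z]$. The ring \eqref{ck-eq} is free over $\ZZ[\beta]$, with the divisors of $x_1^{n-1}x_2^{n-2}\cdots x_{n-1}$ as a basis \cite[\S2.5]{Manivel}, so we may cancel $(-\beta)^c$.

The rank conditions for $z\times\epsilon$ with $\max(p,q)>n$ hold automatically; when $\K=\Sp$ and $p=q=n+1$, this is because a skew-symmetric matrix of odd size is singular. So $\MX^\K_{z\times\epsilon}$ is the product of $\MX^\K_z$ with the space of new entries, and $\fkG^\K_{z\times\epsilon}=\fkG^\K_z$.

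For two families as in the theorem, the difference of the polynomials indexed by $z$ lies in $\IL_N[\beta]$ for arbitrarily large $N$. For large $N$ all of its monomials belong to the basis just mentioned, so it is zero. The last assertion holds by Definition~\ref{main-def}, with $a_i=1-x_i$.
\end{proof}

\subsection{Vexillary involutions}\label{vex-sect}

The \emph{Rothe diagram} of an involution $z\in S_n$ is the symmetric set
\[
D(z)=\{(p,q)\in[n]\times[n]: q<z(p)\text{ and }p<z(q)\}.
\]
Let $D^\Ort(z)$ be its subset with $p\geq q$. The \emph{shape} $\lambda^\Ort(z)$ is the partition whose $i$th part is the number of rows of $D^\Ort(z)$ having at least $i$ elements.

Let $V_q\subseteq\CC^n$ be the span of the basis vectors $e_1,\dots,e_q$, and regard $\ker A_{[p][q]}$ as a subspace of $V_q$. The next lemma is a variant of results in \cite[\S\S4--5]{Pawlowski}. Its proof combines Fulton's essential set argument \cite{Fulton} with a count along diagonals, in the spirit of \cite{KMY}.

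\begin{lemma}\label{vex-lem}
Let $z\in S_n$ be a vexillary involution whose shape $\lambda$ has $r$ nonzero parts. Then $\lambda$ is strict, and there are integers
$1\leq q_1\leq\dots\leq q_r\leq p_r\leq\dots\leq p_1\leq n$ such that:
\begin{itemize}
\item[(a)] $p_i-q_i+1=\lambda_i$ and $\dim\ker z_{[p_i][q_i]}=i$ for all $i\in[r]$.
\item[(b)] $\MX^\Ort_z=\{A\in\Mat^\Ort_n:\dim\ker A_{[p_i][q_i]}\geq i\text{ for all }i\in[r]\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $Y$ be the smallest Young diagram containing $D=D(z)$. We claim that
\begin{equation}\label{avoid-eq}
\text{no $(p,q)\in Y$ has both $z(p)<q$ and $z(q)<p$.}
\end{equation}
Otherwise, take $(p',q')\in D$ with $p\leq p'$ and $q\leq q'$. Then $z(p)<q\leq q'<z(p')$ and $z(q)<p\leq p'<z(q')$, so $p\neq p'$ and $q\neq q'$. The values of $z$ at $z(q)<p<p'<z(q')$ now form a $2143$ pattern.

Put $\nu(p,q)=\dim\ker z_{[p][q]}=|\{j\in[q]:z(j)>p\}|$. Then
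\[
\nu(p,q)-\nu(p-1,q-1)=\mathbf{1}_{z(q)>p}-\mathbf{1}_{z(p)<q},
\]
and by \eqref{avoid-eq} this is $1$ on $D$ and $0$ on $Y\setminus D$. So if $(p,q)\in Y$ and $p\geq q$, then $\nu(p,q)$ counts the elements of $D$ weakly preceding $(p,q)$ in its diagonal. If $(p,q)\in D$, then by definition $\nu(p,q)$ also counts those weakly preceding it in its row. Counting the elements of $D^\Ort(z)$ with $\nu=i$ in both ways, we find that $\lambda_i$ is the number of diagonals $p-q=d\geq0$ that contain at least $i$ elements of $D$.

For $0\leq d\leq n$, let $\gamma_d$ be the last position of $Y$ on the diagonal $p-q=d$, or $(d,0)$ if there is none. This diagonal contains $\nu(\gamma_d)$ elements of $D$. As $Y$ is a Young diagram, the step from $\gamma_{d+1}$ to $\gamma_d$ either lowers $p$ by one or raises $q$ by one. For any matrix $A$, such a step enlarges $\ker A_{[p][q]}$ by zero or one dimension. Hence $\nu(\gamma_d)\geq i$ if and only if $d<\lambda_i$, and $\nu(\gamma_{\lambda_i-1})=i$. Thus $\lambda$ is strict, and the positions $(p_i,q_i)=\gamma_{\lambda_i-1}$ satisfy the stated inequalities and (a).

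The inclusion $\subseteq$ in (b) follows from (a). Conversely, let $A\in\Mat^\Ort_n\setminus\MX^\Ort_z$, and call $(p,q)$ \emph{bad} if $\rank A_{[p][q]}>\rank z_{[p][q]}$. If $(p,q)$ is bad, then so is $(p-1,q)$ when $z(p)\leq q$, and so is $(p,q-1)$ when $z(q)\leq p$. A minimal bad position therefore lies in $D$.

Choose a bad $(p,q)\in D$ with $p+q$ maximal; by symmetry we may take $p\geq q$. If $z(p+1)>q$, then $(p+1,q)$ would be a bad element of $D$. So $z(p+1)\leq q$, and likewise $z(q+1)\leq p$. By \eqref{avoid-eq} we have $(p+1,q+1)\notin Y$, which means that $(p,q)=\gamma_{p-q}$. For $i=\nu(p,q)\geq 1$ we then have $p-q<\lambda_i$, so $\ker A_{[p_i][q_i]}\subseteq\ker A_{[p][q]}$. The latter space has dimension less than $i$, since $(p,q)$ is bad.
\end{proof}

\subsection{Orthogonal Grothendieck polynomials}

Keep the notation of Lemma~\ref{vex-lem}, and put $q_0=0$ and $U_0=0$. For $0\leq i\leq r$, let $\cF_i$ be the variety of flags $U_1\subset\dots\subset U_i$ with $\dim U_s=s$ and $U_s\subseteq V_{q_s}$. For $i\geq 1$ this is the bundle of lines in $V_{q_i}/U_{i-1}$ over $\cF_{i-1}$; note that $q_i\geq i$ by Lemma~\ref{vex-lem}(a). Define
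\[
Z_i=\{(U_\bullet,A)\in\cF_i\times\Mat^\Ort_n: U_s\subseteq\ker A_{[p_s][q_s]}\text{ for all }s\in[i]\}.
\]
Viewing $A$ as a bilinear form, these conditions say that $A(U_s,V_{p_s})=0$. In a basis $v_1,\dots,v_n$ adapted to the chain $U_1\subset\dots\subset U_i\subseteq V_{p_i}\subseteq\dots\subseteq V_{p_1}$, they become the independent linear equations
\begin{equation}\label{lin-eq}
A(v_s,v_j)=0\qquad\text{for }s\in[i]\text{ and }s\leq j\leq p_s.
\end{equation}
So $Z_i$ is a vector bundle over $\cF_i$. In particular, $Z_r$ is smooth and irreducible, with
\[
\dim\Mat^\Ort_n-\dim Z_r=\sum_{i=1}^r\bigl((p_i-i+1)-(q_i-i)\bigr)=|\lambda|.
\]
Since the kernels are nested, Lemma~\ref{vex-lem}(b) says that the image of $Z_r\to\Mat^\Ort_n$ is $\MX^\Ort_z$. The fiber over $z$ is one point by Lemma~\ref{vex-lem}(a), so $\codim\MX^\Ort_z=|\lambda|$.

Call a vector bundle on $Z_i$ \emph{polynomial} if it is a direct summand of a finite direct sum of tensor products of the bundles $V_j/U_i$ with $j\geq q_i$. The empty product $\cO$ is allowed. This class is closed under tensor products and, as we work over $\CC$, under symmetric and exterior powers.

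\begin{lemma}\label{van-lem}
For $0\leq i\leq r$, polynomial bundles on $Z_i$ have no higher cohomology, and the map $\CC[\Mat^\Ort_n]\to H^0(Z_i,\cO)$ is surjective.
\end{lemma}

\begin{proof}
This is clear for the affine space $Z_0=\Mat^\Ort_n$. Let $i\geq1$ and assume the result for $Z_{i-1}$. It suffices to treat a single product $M=\bigotimes_k V_{j_k}/U_i$.

Let $P\to Z_{i-1}$ be the bundle of lines in the polynomial bundle $W=V_{q_i}/U_{i-1}$, so that $L=U_i/U_{i-1}$. On $P$ the form $A$ vanishes on $U_{i-1}\times V_{p_i}$, and so induces a map
\[
L\otimes(V_{p_i}/U_{i-1})\to\cO_P.
\]
Its components are the linear forms \eqref{lin-eq} with $s=i$. They are a regular sequence cutting out $Z_i\subseteq P$, so the Koszul complex, with terms $L^d\otimes\Lambda^d(V_{p_i}/U_{i-1})$, resolves $\cO_{Z_i}$. Also, each bundle $V_{j_k}/U_i$ on $P$ has the locally split resolution $L\to V_{j_k}/U_{i-1}$. The tensor product of all these complexes is a finite resolution
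\[
\cdots\to C_2\to C_1\to C_0\to M\to0\qquad\text{with }C_d=L^d\otimes M_d,
\]
where each $M_d$ is a polynomial bundle on $Z_{i-1}$. By \eqref{proj-eq} and the inductive hypothesis,
\[
H^j(P,C_d)=0\qquad\text{whenever }j\geq\max(d,1).
\]

Let $R_d$ be the image of $C_d\to C_{d-1}$. Descending induction on $d$, using the sequences $0\to R_{d+1}\to C_d\to R_d\to0$, gives $H^j(P,R_d)=0$ for $j\geq d\geq1$. The sequence $0\to R_1\to C_0\to M\to0$ now shows that $M$ has no higher cohomology, and that $H^0(P,C_0)=H^0(Z_{i-1},M_0)$ maps onto $H^0(Z_i,M)$. When $M=\cO$ we have $M_0=\cO$, which proves the second assertion.
\end{proof}

\begin{theorem}\label{sum-thm}
If $z$ is a vexillary involution and $p_i,q_i$ are as in Lemma~\ref{vex-lem}, then
\begin{equation}\label{sum-eq}
\fkG^\Ort_z=\sum_{w}\prod_{i=1}^r\Biggl[(x_{w_i}\oplus x_{w_i})\prod_{q_i<j\leq p_i}(x_{w_i}\oplus x_j)\prod_{j\in[q_i]\setminus\{w_1,\dots,w_i\}}\frac{x_{w_i}\oplus x_j}{x_{w_i}\ominus x_j}\Biggr],
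\end{equation}
where $w=(w_1,\dots,w_r)$ runs over the sequences of distinct integers with $w_i\in[q_i]$.
\end{theorem}

\begin{proof}
Give $e_j$ the weight $a_j$, so that $Z_r\to\cF_r$ is a $T$-equivariant vector bundle. Let $E$ be its dual. The kernel of $\CC[\Mat^\Ort_n]\to H^0(Z_r,\cO)$ is the ideal of the image $\MX^\Ort_z$, and $H^j(Z_r,\cO)=\bigoplus_d H^j(\cF_r,\Sym^dE)$. So Lemma~\ref{van-lem} gives
\[
\ch\CC[\MX^\Ort_z]=\sum_{d\geq0}\sum_j(-1)^j\ch H^j(\cF_r,\Sym^dE).
\]
The fixed points of $\cF_r$ are the flags $U_i=\langle e_{w_1},\dots,e_{w_i}\rangle$ with $w$ as in the statement. At such a point, the cotangent weights of the $i$th projective bundle are $a_{w_i}/a_j$ for $j\in[q_i]\setminus\{w_1,\dots,w_i\}$. The fiber of $Z_r$ is cut out by the distinct coordinates $A_{w_ij}$ for $i\in[r]$ and $j\in[p_i]\setminus\{w_1,\dots,w_{i-1}\}$. Applying \eqref{ab-eq} for each $d$ and dividing by $\ch\CC[\Mat^\Ort_n]=\prod_{i\leq j}(1-a_ia_j)^{-1}$, we obtain
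\begin{equation}\label{k-eq}
\cK_z=\sum_w\prod_{i=1}^r\frac{\prod_{j\in[p_i]\setminus\{w_1,\dots,w_{i-1}\}}(1-a_{w_i}a_j)}{\prod_{j\in[q_i]\setminus\{w_1,\dots,w_i\}}(1-a_{w_i}/a_j)}.
\end{equation}
The substitution $a_j=1+\beta x_j$ turns $1-a_ua_j$ into $-\beta(x_u\oplus x_j)$ and $1-a_u/a_j$ into $-\beta(x_u\ominus x_j)$. Each summand acquires the factor $(-\beta)^{|\lambda|}$, which is the one removed in Definition~\ref{main-def}.
\end{proof}

\begin{example}
If $z=132$ then $r=1$ and $p_1=q_1=2$, and \eqref{k-eq} reads
\[
\cK_z=(1-a_1a_2)\left(\frac{1-a_1^2}{1-a_1/a_2}+\frac{1-a_2^2}{1-a_2/a_1}\right)=1-a_1^2a_2^2,
\]
as it should for the hypersurface $A_{11}A_{22}=A_{12}^2$. If $z=4571263$ then $\lambda=(4,2,1)$, the positions $(p_i,q_i)$ are $(6,3)$, $(4,3)$, $(3,3)$, and \eqref{sum-eq} has six terms.
\end{example}

\section{Stable Grothendieck polynomials}

\subsection{$K$-theoretic Schur $Q$-functions}\label{gq-sect}

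Let $\lambda$ be a strict partition with $r$ nonzero parts. The symmetric function $\GQ_\lambda$ is defined by
\begin{equation}\label{gq-eq}
\GQ_\lambda(x_1,\dots,x_m)=\sum_{w}\prod_{i=1}^r\Biggl[(x_{w_i}\oplus x_{w_i})\,x_{w_i}^{\lambda_i-1}\prod_{j\in[m]\setminus\{w_1,\dots,w_i\}}\frac{x_{w_i}\oplus x_j}{x_{w_i}\ominus x_j}\Biggr],
\end{equation}
where $w$ runs over the sequences of $r$ distinct elements of $[m]$. This is \cite[Definition 2.1]{IN} at $b=0$, with each set of $(m-r)!$ equal terms collected. By \cite[Theorem 9.1]{IN} it is the same function as the sum over shifted set-valued tableaux recalled in \cite{MP}. Both expressions are zero when $m<r$.

\begin{proof}[Proof of Theorem~\ref{main-thm}]
The involution $y=1^N\times z$ is vexillary. It has the same shape $\lambda$ as $z$, because $D(y)=D(z)+(N,N)$. Let $p_i,q_i$ be the integers that Lemma~\ref{vex-lem} attaches to $y$. Since $y_{[p][q]}$ has zero kernel when $q\leq\min(p,N)$, we have $q_i>N\geq m$ for all $i\in[r]$.

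In the formula \eqref{sum-eq} for $\fkG^\Ort_y$, replace $x_j$ by $tx_j$ for all $j>m$ and let $t\to0$. Each quotient $(x_u\oplus x_j)/(x_u\ominus x_j)$ with $u\neq j$ has a finite limit, and this limit is $1$ when $u\leq m<j$. A term with some $w_i>m$ therefore tends to zero, because of its factor $x_{w_i}\oplus x_{w_i}$. In the other terms, the product over $q_i<j\leq p_i$ tends to $x_{w_i}^{p_i-q_i}=x_{w_i}^{\lambda_i-1}$. What remains is \eqref{gq-eq}.
\end{proof}

\subsection{Arbitrary involutions}\label{all-sect}

Convergence alone needs no formula, only a Schur complement. The identity \eqref{shift-eq} below may be compared with the shift invariance proved for vexillary $z$ in \cite[\S4.3]{MW}.

\begin{proof}[Proof of Theorem~\ref{limit-thm}]
Let $k\in\{1,2\}$ be the size of $\epsilon$. We first show that every $z\in I^\K_n$ satisfies
\begin{equation}\label{shift-eq}
\fkG^\K_{\epsilon\times z}(\underbrace{0,\dots,0}_{k},x_1,\dots,x_n)=\fkG^\K_z(x_1,\dots,x_n).
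\end{equation}
Write $A\in\Mat^\K_{k+n}$ as $\left[\begin{smallmatrix}P&Q\\R&S\end{smallmatrix}\right]$ with $P$ of size $k\times k$, and let $\mathcal U$ be the open set where $P$ is invertible. The map $\sigma:\mathcal U\to\Mat^\K_n$ given by $\sigma(A)=S-RP^{-1}Q$ is smooth and surjective. It is equivariant for the torus $T$ acting on the last $n$ rows and columns, and
\[
\rank A_{[k+p][k+q]}=k+\rank\sigma(A)_{[p][q]}.
\]
The rank conditions for $\epsilon\times z$ involving at most $k$ rows or at most $k$ columns are automatic, so $\mathcal U\cap\MX^\K_{\epsilon\times z}=\sigma^{-1}(\MX^\K_z)$. Hence the two matrix Schubert varieties have equal codimension, and
\[
\cK_{\epsilon\times z}(1,\dots,1,a_1,\dots,a_n)=\cK_z(a_1,\dots,a_n)\quad\text{in }K_T(\mathcal U).
\]
Restricting to a $T$-fixed point $\left[\begin{smallmatrix}P&0\\0&0\end{smallmatrix}\right]\in\mathcal U$ makes this an identity of polynomials, which proves \eqref{shift-eq}.

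Next, the rank conditions for $\epsilon^N\times z$ with $\min(p,q)\leq kN$ are automatic, and the others are unchanged by simultaneously permuting the first $kN$ rows and columns. So $\fkG^\K_{\epsilon^N\times z}$ is symmetric in $x_1,\dots,x_{kN}$. For $N\geq m$, this symmetry and \eqref{shift-eq} give
\[
\fkG^\K_{\epsilon^{N+1}\times z}(x_1,\dots,x_m)=\fkG^\K_{\epsilon^{N+1}\times z}(\underbrace{0,\dots,0}_{k},x_1,\dots,x_m)=\fkG^\K_{\epsilon^{N}\times z}(x_1,\dots,x_m).\qedhere
\]
\end{proof}

\section{Open problems}

Theorem~\ref{sum-thm} depends on the relevant kernels being nested, which already fails for $z=2143$.

\begin{problem}
Extend \eqref{sum-eq} to involutions that are not vexillary.
\end{problem}

By Theorem~\ref{limit-thm}, the following question now makes sense for every involution $z$. The arguments above answer it only in the vexillary case.

\begin{problem}[{\cite[Problem 5.4]{MP}}]
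Is $\lim_{N\to\infty}\fkG^\Ort_{1^N\times z}$ always a finite $\NN[\beta]$-linear combination of the functions $\GQ_\lambda$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{Anderson} D. Anderson, $K$-theoretic Chern class formulas for vexillary degeneracy loci, \emph{Adv. Math.} 350 (2019), 440--485.

\bibitem{AB} M. F. Atiyah and R. Bott, A Lefschetz fixed point formula for elliptic complexes II, \emph{Ann. of Math.} 88 (1968), 451--491.

\bibitem{BC} E. Bagno and Y. Cherniavsky, Congruence $B$-orbits and the Bruhat poset of involutions of the symmetric group, \emph{Discrete Math.} 312 (2012), 1289--1299.

\bibitem{Cherniavsky} Y. Cherniavsky, On involutions in the symmetric group and congruence $B$-orbits of anti-symmetric matrices, \emph{Internat. J. Algebra Comput.} 21 (2011), 841--856.

\bibitem{CG} N. Chriss and V. Ginzburg, \emph{Representation Theory and Complex Geometry}, Birkh\"auser, 1997.

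\bibitem{FK} S. Fomin and A. N. Kirillov, Grothendieck polynomials and the Yang--Baxter equation, \emph{Proc. Sixth Conference on Formal Power Series and Algebraic Combinatorics}, DIMACS (1994), 183--190.

\bibitem{Fulton} W. Fulton, Flags, Schubert polynomials, degeneracy loci, and determinantal formulas, \emph{Duke Math. J.} 65 (1992), 381--420.

\bibitem{Hartshorne} R. Hartshorne, \emph{Algebraic Geometry}, Springer, 1977.

\bibitem{HK} J. Hornbostel and V. Kiritchenko, Schubert calculus for algebraic cobordism, \emph{J. Reine Angew. Math.} 656 (2011), 59--85.

\bibitem{HIMN} T. Hudson, T. Ikeda, T. Matsumura, and H. Naruse, Degeneracy loci classes in $K$-theory: determinantal and Pfaffian formula, \emph{Adv. Math.} 320 (2017), 115--156.

\bibitem{IN} T. Ikeda and H. Naruse, $K$-theoretic analogues of factorial Schur $P$- and $Q$-functions, \emph{Adv. Math.} 243 (2013), 22--66.

\bibitem{KL} G. Kempf and D. Laksov, The determinantal formula of Schubert calculus, \emph{Acta Math.} 132 (1974), 153--162.

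\bibitem{KM} A. Knutson and E. Miller, Gr\"obner geometry of Schubert polynomials, \emph{Ann. of Math.} 161 (2005), 1245--1318.

\bibitem{KMY} A. Knutson, E. Miller, and A. Yong, Gr\"obner geometry of vertex decompositions and of flagged tableaux, \emph{J. Reine Angew. Math.} 630 (2009), 1--31.

\bibitem{Manivel} L. Manivel, \emph{Symmetric Functions, Schubert Polynomials and Degeneracy Loci}, American Mathematical Society, 2001.

\bibitem{MMY} E. Marberg, A. H. Morales, and T. Yu, Bumpless pipe dreams for involutions and shifted plane partitions, arXiv:2611.19371.

\bibitem{MP} E. Marberg and B. Pawlowski, $K$-theory formulas for orthogonal and symplectic orbit closures, \emph{Adv. Math.} 372 (2020), 107299; arXiv:1906.00907.

\bibitem{MP2} E. Marberg and B. Pawlowski, Ideal transition systems, arXiv:2412.17320.

\bibitem{MS} E. Marberg and T. Scrimshaw, Key and Lascoux polynomials for symmetric orbit closures, arXiv:2302.04226.

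\bibitem{MW} E. Marberg and J. Wen, On some Grothendieck expansions, arXiv:2412.18963.

\bibitem{NN} M. Nakagawa and H. Naruse, Universal Gysin formulas for the universal Hall--Littlewood functions, arXiv:1604.00451.

\bibitem{Pawlowski} B. Pawlowski, Universal graph Schubert varieties, arXiv:1902.09168.

\bibitem{Pragacz} P. Pragacz, A Gysin formula for Hall--Littlewood polynomials, arXiv:1403.0788.

\bibitem{Weyman} J. Weyman, \emph{Cohomology of Vector Bundles and Syzygies}, Cambridge University Press, 2003.

\bibitem{Wyser} B. J. Wyser, $K$-orbit closures on $G/B$ as universal degeneracy loci for flagged vector bundles with symmetric or skew-symmetric bilinear form, \emph{Transform. Groups} 18 (2013), 557--594.

\bibitem{WY} B. J. Wyser and A. Yong, Polynomials for symmetric orbit closures in the flag variety, \emph{Transform. Groups} 22 (2017), 267--290.

\end{thebibliography}

\end{document}
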